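\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cc}{\mathsf c}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sketchable metrics need not embed into $\ell_{1-\e}$]{A short proof that sketchable metrics\\ need not embed into $\ell_{1-\e}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khot and Naor showed that the Andoni--Krauthgamer--Razenshteyn characterization of sketchable norms does not extend to metric spaces. Their main theorem says that the $(1-\e)$-snowflake of a transitive quotient of a large subset of the $k$-dimensional Hamming cube has $L_1$ distortion $\Omega((\log k)^{1/2-\e})$. Its proof relies on the sharp form of Bourgain's Fourier tail theorem. We replace that theorem by a one-page estimate of a single covariance, whose only outside ingredient is Bonami's hypercontractive inequality. The argument improves the lower bound to $\Omega((\log k)^{1-2\e})$ and applies to much smaller subsets.
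\end{abstract}

\maketitle

\section{Introduction}

We begin with the definition of sketchability, which goes back to~\cite{AMS99,SS02}. A metric space $(X,d_X)$ is \emph{$(s,D)$-sketchable} if for each $r>0$ there are a random labeling $\mathsf{Sk}:X\to\{0,1\}^s$ and a decision rule $\mathsf R:\{0,1\}^s\times\{0,1\}^s\to\{0,1\}$ with the following property. For all $x,y\in X$, the output $\mathsf R(\mathsf{Sk}(x),\mathsf{Sk}(y))$ is $0$ with probability at least $\frac35$ when $d_X(x,y)\le r$, and it is $1$ with probability at least $\frac35$ when $d_X(x,y)>Dr$. The basic example is Hilbert space, which is $(O(1),O(1))$-sketchable~\cite{IM98,KOR00}.

\subsection{Sketchable norms and sketchable metrics}
Fix $\e\in(0,1)$. Indyk's algorithm~\cite{Ind06} sketches any metric space $(X,d_X)$ that has a mapping $f:X\to\ell_{1-\e}$ with
\begin{equation}\label{eq:embedding}
\forall\,x,y\in X,\qquad d_X(x,y)\le\|f(x)-f(y)\|_{1-\e}\le\alpha d_X(x,y).
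\end{equation}
Andoni, Krauthgamer and Razenshteyn~\cite{AKR18} proved a converse for finite-dimensional normed spaces: if such a space is $(s,D)$-sketchable, then~\eqref{eq:embedding} can be achieved with $\alpha$ depending only on $s,D,\e$. They asked whether this holds for all metric spaces. Khot and Naor~\cite{KN19} gave a negative answer by proving the following theorem with half of the exponent in~\eqref{eq:sketch lower}.

\begin{theorem}[sketchability does not imply embeddability]\label{thm:sketch}
For arbitrarily large $n$ there is an $(O(1),O(1))$-sketchable $n$-point metric space $(X,d_X)$ such that, for every $\e\in(0,\frac12)$, any $f:X\to\ell_{1-\e}$ that satisfies~\eqref{eq:embedding} has
\begin{equation}\label{eq:sketch lower}
\alpha\gtrsim(\log\log n)^{\frac{1-2\e}{1-\e}}.
\end{equation}
\end{theorem}

Throughout, $\lesssim$, $\gtrsim$ and $\asymp$ hide only universal constants, and logarithms are natural.

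\begin{remark}
Khot and Naor also announce, without details, that the derandomization of Kane and Meka~\cite{KM13} gives a more intricate example with a better dependence on $n$. We do not treat that variant. Our subject is their main result, Theorem~\ref{thm:main} below, together with its consequence Theorem~\ref{thm:sketch}.
\end{remark}

\subsection{Embeddings into $L_1$}
The distortion $\cc_1(X,d_X)$ is the infimum of those $\alpha\ge1$ for which some mapping $f$ from $X$ to an $L_1$ space satisfies $d_X(x,y)\le\|f(x)-f(y)\|_1\le\alpha d_X(x,y)$ for all $x,y\in X$.

\subsubsection{Snowflakes}
The $(1-\e)$-snowflake of $(X,d_X)$ is the metric space $(X,d_X^{1-\e})$. It is tied to~\eqref{eq:embedding} by a classical observation, used in the same way in~\cite{KN19}.

\begin{fact}\label{fact:snowflake}
If~\eqref{eq:embedding} holds, then $\cc_1(X,d_X^{1-\e})\le\alpha^{1-\e}$.
\end{fact}

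\begin{proof}
Put $p=1-\e$. For $a,b\in\R$,
$$
\int_0^\infty\!\!\int_\R\big|\mathbf 1_{[s,s+t]}(a)-\mathbf 1_{[s,s+t]}(b)\big|\,t^{p-2}\ud s\ud t=2\int_0^\infty\min\{|a-b|,t\}\,t^{p-2}\ud t=\frac{2|a-b|^p}{p(1-p)}.
$$
Applying this in each coordinate embeds the metric $\|x-y\|_p^p$ on $\ell_p$ isometrically into an $L_1$ space.
\end{proof}

\subsubsection{Quotients of the hypercube}
Let $Q_k=\{-1,1\}^k$, with the Hamming metric $d$ and the uniform probability measure $\mu$. A subgroup $G\le S_k$ acts on $Q_k$ by permuting coordinates, and
$$
d_G(x,y)=\min_{g\in G}d(gx,y)
$$
defines a metric on the set of orbits. For $M\subseteq Q_k$ write $M/G=\{Gx:x\in M\}$.

\begin{theorem}[snowflakes of transitive quotients]\label{thm:main}
Fix $k\ge2$ and $\e\in[0,\frac12]$. Let $G\le S_k$ be transitive with $|G|\le2^{k/2}$, and let $M\subseteq Q_k$ satisfy $\mu(M)\ge\exp(-k/(\log k)^4)$. Then
$$
\cc_1\big(M/G,d_G^{1-\e}\big)\gtrsim(\log k)^{1-2\e}.
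$$
\end{theorem}

The main theorem of~\cite{KN19} is the lower bound $(\log k)^{1/2-\e}$, for the same groups and $\e\in(0,\frac12)$, under the hypothesis $\mu(M)\ge1-1/\sqrt{\log k}$. Theorem~\ref{thm:main} contains it: for large $k$ that hypothesis implies ours, and for bounded $k$ both statements are trivial because distortion is at least $1$. At $\e=0$ we recover the bound $\log k$ of~\cite{KN06}. At $\e=\frac12$ the distortion can be bounded, as the example of Section~\ref{sec:example} shows.

\subsubsection{Fourier tails versus a covariance estimate}
All of these lower bounds come from Poincar\'e inequalities for $G$-invariant functions with values in $L_1$. Such an inequality bounds the average distance between the images of two independent points by $C$ times the average distance between the images of a point and a copy of it perturbed by noise of rate $\delta$. It yields a distortion bound of order $1/(C\delta^{1-\e})$.

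In~\cite{KN06} the Kahn--Kalai--Linial theorem~\cite{KKL88} supplies $C\asymp k/\log k$ at $\delta\asymp1/k$, which gives nothing for fixed $\e>0$. In~\cite{KN19} one has $C\asymp\sqrt{\log k}$ at $\delta\asymp1/\log k$. This comes from the sharp form of Bourgain's theorem~\cite{Bou02} due to Kindler, Kirshner and O'Donnell~\cite{KKO18}, who combine a Gaussian tail bound with the invariance principle~\cite{MOO10}. (They also give a proof without invariance, at the cost of logarithmic factors.) A pruning lemma from~\cite{KN06} is then needed to handle the subset $M$. The proofs of Majority is Stablest in~\cite{MOO10,DMN16,EMR22} are another route to noise sensitivity bounds, but their stated error terms are too large at $\delta\asymp1/\log k$.

We obtain $C\asymp\log k$ at $\delta=(\log k)^{-2}$ directly. Smooth a Boolean function to get $u:Q_k\to[-1,1]$, so that its noise sensitivity is $\E[1-u^2]$. Then estimate the covariance of $u$ with $u-\frac13u^3$. The derivative of this cubic is $1-u^2$, so the chain rule produces the noise sensitivity, and hypercontractivity controls the error in the discrete chain rule. No tail bound, random restriction, invariance principle or Gaussian comparison is involved. The subset $M$ is handled by moving each point to a nearest point of $M$.

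The individual tools are known. Pairing a semigroup representation with a pointwise gradient bound follows Ledoux~\cite{Led94}. The covariance formula~\eqref{eq:cov} is standard (see~\cite{KMS14}), and so is Fact~\ref{fact:gradient} (it appears, for example, in~\cite{EMR22}). The hypercontractive integral is the one in the semigroup proof of Talagrand's $L_1$--$L_2$ inequality~\cite{CL12}. Similar tools are used in~\cite{IZ24} to prove the Eldan--Gross inequality. The cubic is borrowed from the Modica--Mortola argument for phase transitions~\cite{MM77}. What we add is their combination in Lemma~\ref{lem:poincare}. The example behind Theorem~\ref{thm:sketch} and the idea of embedding it by tensor powers are due to Devanur, Khot, Saket and Vishnoi~\cite{DKSV06}. We verify the property that we need in Section~\ref{sec:example}.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Analytic preliminaries}
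Expectations and norms of real functions on $Q_k$ are taken with respect to $\mu$. For $\f:Q_k\to\R$ and $\rho\in[0,1]$ put
$$
\partial_j\f(x)=x_j\,\frac{\f(x)-\f(x^{(j)})}{2}\qquad\text{and}\qquad T_\rho\f(x)=\E\f(Y),
$$
where $x^{(j)}$ is $x$ with its $j$th coordinate flipped, and $Y\in Q_k$ has independent coordinates with $\E Y_j=\rho x_j$. The Walsh functions $W_A(x)=\prod_{j\in A}x_j$ form an orthonormal basis. We have $T_\rho W_A=\rho^{|A|}W_A$, while $\partial_jW_A$ equals $W_{A\smallsetminus\{j\}}$ if $j\in A$ and vanishes otherwise. Hence $T_\rho$ is self-adjoint, $T_\rho T_\sigma=T_{\rho\sigma}$, and $\partial_jT_\rho=\rho T_\rho\partial_j$. Moreover,
\begin{equation}\label{eq:cov}
\Cov(\f,\psi)=\sum_{j=1}^k\int_0^1\E\big[\partial_j\f\cdot T_\rho\partial_j\psi\big]\ud\rho,
\end{equation}
as one checks on Walsh functions using $|A|\int_0^1\rho^{|A|-1}\ud\rho=1$ for $A\ne\varnothing$.

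We quote two textbook inequalities. The first is Bonami's inequality (\cite{Bon70}, see~\cite[Chapter~9]{Odo14}):
\begin{equation}\label{eq:bonami}
\forall\,\f:Q_k\to\R,\ \forall\,\rho\in[0,1],\qquad\|T_\rho\f\|_2\le\|\f\|_{1+\rho^2}.
\end{equation}
The second is the bounded differences inequality~\cite{McD89}: if flipping one coordinate changes $\f:Q_k\to\R$ by at most $c$, then
\begin{equation}\label{eq:concentration}
\forall\,t\ge0,\qquad\mu(\f\le\E\f-t)\le e^{-2t^2/(c^2k)}.
\end{equation}

\begin{fact}\label{fact:gradient}
If $\f:Q_k\to[-1,1]$ and $\rho\in[0,1)$, then at every point of $Q_k$,
$$
\sum_{j=1}^k(T_\rho\partial_j\f)^2\le\frac{1-(T_\rho\f)^2}{1-\rho^2}.
$$
\end{fact}

\begin{proof}
Fix $x$ and let $Y$ be as above. The random variables $Z_j=(Y_j-\rho x_j)/\sqrt{1-\rho^2}$, together with the constant $1$, are orthonormal. Both $\partial_j\f(Y)$ and $\f(Y)-Y_j\partial_j\f(Y)$ are independent of $Y_j$, so $\E[\f(Y)Z_j]=\sqrt{1-\rho^2}\,T_\rho\partial_j\f(x)$. Now apply Bessel's inequality to $\f(Y)$, using $\E\f(Y)^2\le1$.
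\end{proof}

\subsection{A Poincar\'e inequality for invariant functions}
Given $\delta\in(0,1)$, let $x,y\in Q_k$ be independent and uniform, and let $z$ be obtained from $x$ by flipping each coordinate independently with probability $\delta/2$. Note that $z$ is also uniform.

\begin{lemma}\label{lem:poincare}
Let $G\le S_k$ be transitive and let $\delta\in(1/k,1)$. Every $G$-invariant mapping $F$ from $Q_k$ to an $L_1$ space satisfies
$$
\E\|F(x)-F(y)\|_1\le\bigg(\frac4{\sqrt\delta}+\frac6{\delta\log(\delta k)}\bigg)\E\|F(x)-F(z)\|_1.
$$
\end{lemma}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:poincare}]
Distortion is at least $1$, so we may assume that $\log k\ge20$. Take $\delta=(\log k)^{-2}$. Then $\delta\le\frac1{400}$ and $\delta k\ge\sqrt k$, so the constant in Lemma~\ref{lem:poincare} is at most $16\log k$.

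We need two consequences of~\eqref{eq:concentration}. Applying it to $d(\cdot,M)$ with $t=\E d(x,M)$ gives $e^{-\delta^2k}\le\mu(M)\le e^{-2t^2/k}$. Applying it to $d(gx,\cdot)$, which has mean $k/2$, and summing over $g\in G$ gives $\Pr[d_G(x,y)\le k/20]\le2^{k/2}e^{-2(9/20)^2k}\le\frac12$. Thus
\begin{equation}\label{eq:two means}
\E d(x,M)\le\delta k\qquad\text{and}\qquad\E d_G(x,y)\ge\frac k{40}.
\end{equation}
For each $x\in Q_k$ choose $\bar x\in M$ that minimizes $d_G(x,\bar x)$, making the same choice for all points of an orbit. Then $d_G(x,\bar x)\le d(x,M)$. By the triangle inequality, \eqref{eq:two means} and $\E d(x,z)=\delta k/2$,
\begin{equation}\label{eq:retraction}
\E d_G(\bar x,\bar y)\ge\frac k{40}-2\delta k\ge\frac k{50}\qquad\text{and}\qquad\E d_G(\bar x,\bar z)\le\frac{\delta k}2+2\delta k\le3\delta k.
\end{equation}

Suppose that $f$ maps $M/G$ to an $L_1$ space, with $d_G(a,b)^{1-\e}\le\|f(Ga)-f(Gb)\|_1\le\alpha d_G(a,b)^{1-\e}$ for all $a,b\in M$. The mapping $F(x)=f(G\bar x)$ is defined on all of $Q_k$ and is $G$-invariant. Using~\eqref{eq:retraction}, with $d_G\le k$ on the left and Jensen's inequality on the right, we get
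$$
\frac{k^{1-\e}}{50}\le\E\|F(x)-F(y)\|_1\le16\log k\cdot\E\|F(x)-F(z)\|_1\le16\log k\cdot\alpha(3\delta k)^{1-\e}.
$$
Therefore $\alpha\ge(\log k)^{1-2\e}/2400$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
We have $|a-b|=\frac12\int_\R|\sgn(a-t)-\sgn(b-t)|\ud t$ for $a,b\in\R$, where $\sgn0=1$. By integration, it therefore suffices to treat a $G$-invariant function $F:Q_k\to\{-1,1\}$. Define
$$
u=T_{\sqrt{1-\delta}}F\qquad\text{and}\qquad v=u-\tfrac13u^3.
$$
Then $|u|\le1$ and $\E u=\E F$. Since $|a-b|=1-ab$ for $a,b\in\{-1,1\}$, the two quantities to be compared are
$$
V=\E|F(x)-F(y)|=1-(\E u)^2\qquad\text{and}\qquad N=\E|F(x)-F(z)|=1-\E[F\,T_{1-\delta}F]=\E[1-u^2].
$$
We will bound $\Cov(v,u)$ from both sides. The variance of $u$ is $V-N$, and $v=\frac23u+\frac13u(1-u^2)$, so
\begin{equation}\label{eq:below}
\Cov(v,u)=\tfrac23(V-N)+\tfrac13\E\big[(1-u^2)(u^2-u\,\E u)\big]\ge\tfrac23V-N.
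\end{equation}

For the upper bound, note that $t-\frac13t^3$ has derivative $1-t^2$ and that its second derivative is at most $2$ in absolute value on $[-1,1]$. Taylor's formula along an edge of the cube gives
$$
|\partial_jv|\le(1-u^2)|\partial_ju|+2(\partial_ju)^2.
$$
Substituting this into~\eqref{eq:cov}, we obtain
\begin{equation}\label{eq:above}
\Cov(v,u)\le\int_0^1\E\Big[(1-u^2)\sum_{j=1}^k|\partial_ju|\,|T_\rho\partial_ju|\Big]\ud\rho+2\sum_{j=1}^k\int_0^1\E\big[(\partial_ju)^2\,|T_\rho\partial_ju|\big]\ud\rho.
\end{equation}
Fact~\ref{fact:gradient}, applied to $F$ (recall that $\partial_jT_\rho=\rho T_\rho\partial_j$) and to $u$, gives the pointwise bounds
\begin{equation}\label{eq:pointwise}
\sum_{j=1}^k(\partial_ju)^2\le\frac{1-u^2}\delta\le\frac1\delta\qquad\text{and}\qquad\sum_{j=1}^k(T_\rho\partial_ju)^2\le\frac1{1-\rho^2}.
\end{equation}
By Cauchy--Schwarz, the first term in~\eqref{eq:above} is thus at most
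$$
\frac N{\sqrt\delta}\int_0^1\frac{\ud\rho}{\sqrt{1-\rho^2}}=\frac{\pi N}{2\sqrt\delta}.
$$

It remains to bound the second term. Since $u$ is $G$-invariant and $G$ is transitive, $I=\E(\partial_ju)^2$ does not depend on $j$. By~\eqref{eq:pointwise} we have $kI\le N/\delta$, and in particular $I\le1/(\delta k)<1$. Write $w=|\partial_ju|$, so that $0\le w\le1$ and $|T_\rho\partial_ju|\le T_\rho w$. By Cauchy--Schwarz and~\eqref{eq:bonami},
$$
\E[w^2\,T_\rho w]=\E[w\,T_\rho(w^2)]\le\|w\|_2\|w^2\|_{1+\rho^2}\le I^{\frac12+\frac1{1+\rho^2}}\le I\cdot(\delta k)^{-\frac{1-\rho}2}.
$$
The last two steps use $w^{2(1+\rho^2)}\le w^2$ and $\frac1{1+\rho^2}\ge1-\frac\rho2$, respectively. So the second term in~\eqref{eq:above} is at most
$$
2kI\int_0^1(\delta k)^{-\frac{1-\rho}2}\ud\rho\le\frac{4N}{\delta\log(\delta k)}.
$$
Comparing with~\eqref{eq:below}, we conclude that
$$
V\le\frac32\bigg(1+\frac\pi{2\sqrt\delta}+\frac4{\delta\log(\delta k)}\bigg)N\le\bigg(\frac4{\sqrt\delta}+\frac6{\delta\log(\delta k)}\bigg)N.\qedhere
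$$
\end{proof}

\begin{remark}
Symmetry served only to make each $\E(\partial_ju)^2$ small. For any nonconstant $F:Q_k\to\{-1,1\}$, the same proof gives the last inequality with $\log(\delta k)$ replaced by $\log(1/\tau)$, where $\tau=\max_j\E(\partial_ju)^2$. This is a noise sensitivity theorem of Bourgain's type. Both terms in Lemma~\ref{lem:poincare} are needed: the majority and tribes functions have $V\asymp1$, with $N\lesssim\sqrt\delta$ and $N\lesssim\delta\log k$, respectively (see~\cite{Odo14}).
\end{remark}

\section{Proof of Theorem~\ref{thm:sketch}}\label{sec:example}

Let $k$ be large and let $G\le S_k$ be the group of the $k$ cyclic shifts. Write $x\cdot y=\frac1k\sum_jx_jy_j=1-\frac2kd(x,y)$. Following~\cite{DKSV06}, consider the $G$-invariant set
$$
M=\big\{x\in Q_k:\ |gx\cdot x|\le k^{-1/3}\text{ for all }g\in G\smallsetminus\{\mathrm{id}\}\big\}.
$$
For $g\ne\mathrm{id}$, the function $x\mapsto gx\cdot x$ has mean zero and changes by at most $4/k$ when a coordinate is flipped. By~\eqref{eq:concentration}, $\mu(M)\ge1-2k\exp(-k^{1/3}/8)\ge\frac12$. Hence $n=|M/G|$ lies between $2^{k-1}/k$ and $2^k$, and Theorem~\ref{thm:main} and Fact~\ref{fact:snowflake} give~\eqref{eq:sketch lower} for $(M/G,d_G)$.

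To prove sketchability, define a $G$-invariant mapping from $M$ to a Euclidean space by
$$
\Phi(x)=\frac1{\sqrt k}\sum_{g\in G}\Big(\frac{gx}{\sqrt k}\Big)^{\otimes19},\qquad\text{so that}\qquad\langle\Phi(x),\Phi(y)\rangle=\sum_{g\in G}(gx\cdot y)^{19}.
$$
Fix $x,y\in M$, and put $a_g=gx\cdot y\in[-1,1]$ and $t=d_G(x,y)/k\in[0,1]$. Then $a=\max_ga_g$ equals $1-2t$. The $k$ unit vectors $(gx/\sqrt k)^{\otimes9}$ have pairwise inner products at most $k^{-3}$ in absolute value, so their Gram matrix has operator norm at most $1+k^{-2}$. Taking their inner products with the unit vector $(y/\sqrt k)^{\otimes9}$ gives $\sum_ga_g^{18}\le1+k^{-2}$. Consequently,
$$
\sum_{g\in G}a_g^{19}\le(1-t)\sum_{g\in G}a_g^{18}\le1-t+k^{-2}.
$$
In the other direction, separate one maximal term and use $a_g^{19}\ge-a_g^{18}$ for the others. Since $a^m\ge1-m(1-a)$ for positive integers $m$, this gives
$$
\sum_{g\in G}a_g^{19}\ge a^{19}-\big(1+k^{-2}-a^{18}\big)\ge1-74t-k^{-2}.
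$$
Applying these two bounds to the pairs $(x,x)$, $(y,y)$ and $(x,y)$ shows that $\|\Phi(x)-\Phi(y)\|_2^2$ lies between $2t-4k^{-2}$ and $148t+4k^{-2}$. For distinct orbits $t\ge1/k\ge4k^{-2}$, and therefore
$$
\forall\,x,y\in M,\qquad\frac{d_G(x,y)}k\le\|\Phi(x)-\Phi(y)\|_2^2\le149\,\frac{d_G(x,y)}k.
$$
Hilbert space is $(s,D)$-sketchable for universal constants $s,D$~\cite{IM98,KOR00}. Sketching $\Phi(x)$ at scale $\sqrt{149r/k}$, for each $r>0$, shows that $(M/G,d_G)$ is $(s,149D^2)$-sketchable.\qed

\end{document}
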